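# Ergodicity at every density: patch-positive spin systems with and without noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Głuchowski and Menz proved that a patch-positive spin system with pure deaths at rate $\varepsilon$, on a graph of polynomial growth, converges to equilibrium from a restricted class of initial laws. Does it converge from all of them? We prove that it does, on every graph of subexponential growth and with the optimal bound $Ce^{-\varepsilon t}$. A counterexample of bounded degree shows that the growth hypothesis cannot be dropped. The key idea is a maximum principle for an unbounded duality function. By a separate entropy argument we prove that FA-1f on $\mathbb Z$ without noise converges to equilibrium at every density, as conjectured by Martinelli, Shapira and Toninelli.

## 1. Introduction

A spin system is ergodic if it forgets its initial configuration. For monotone systems it suffices to compare two extreme initial states [10]. Without monotonicity there is no such reduction, and kinetically constrained models are a basic test case. In the Fredrickson–Andersen model FA-1f, a site is resampled from $\operatorname{Bern}(p)$ at rate one provided that some neighbour is vacant, that is, in state $0$. The East model is its oriented version. Two conjectures describe the expected behaviour without and with noise.

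**Conjecture 1.1** ([12, Conjecture 1]). *For every $p\in(0,1)$, FA-1f on $\mathbb Z$ converges to the Bernoulli product measure $\mu_p$ from every initial law under which there is almost surely a vacancy.*

**Conjecture 1.2** ([3]). *Let $p\in(0,1)$, $\varepsilon>0$ and $s\in[0,1)$. The East model on $\mathbb Z$ with additional $\operatorname{Bern}(s)$ refreshes at rate $\varepsilon$ is ergodic.*

Convergence of FA-1f was known only when vacancies are sufficiently dense in equilibrium [1, 2, 4]. For the noisy models, Marcovici and Taati [11] proved exponential ergodicity on $\mathbb Z^d$ whenever the rates are positive and a product measure is invariant. This covers $s=p$.

Głuchowski and Menz [3] introduced the patch-positive systems, which include the noisy models with $s\ge p$. They assume polynomial growth and pure deaths at rate $\varepsilon$. Their main theorem gives convergence at speed $(1+t)^De^{-\varepsilon t/2}$ from a class $\mathcal M_-$ of initial laws. They reach all initial laws if the threshold density is at most $\frac12$, and, without a rate, if the graph is orientable. This leaves open, for example, noisy FA-1f on $\mathbb Z$ with $\frac12<p<s$.

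We remove these restrictions. In Theorem 3.1 we obtain the bound $Ce^{-\varepsilon t}$ from $\mathcal M_-$ on every graph, and from all initial laws under subexponential growth. In Theorem 3.2 we show that the second statement fails on a graph of bounded degree. The method extends beyond patch positivity and proves Conjecture 1.2 for $s>2p-1$. We do not settle the range $s\le 2p-1$. In Theorem 3.5 we prove Conjecture 1.1.

The main tool is a dual process for centered products $H_A$, which is killed at a rate proportional to $|A|$. Above density $\frac12$, the functions $H_A$ are exponentially large in $|A|$, so the usual duality argument fails. However, $\|P_tH_A\|_\infty\le\|H_A\|_\infty$. A large value of $P_tH_A$ can therefore occur only for a large set $A$, and large sets are killed quickly. Hence the *logarithm* of the largest value decays exponentially (Lemma 5.1).

Duality for centered products goes back to Holley and Stroock [7] and to Sudbury and Lloyd [17]; see also [12]. The signs of the generator in this basis, and the idea of comparing with a system with less noise, come from [3]. Our maximum principle plays the role that hypercontractivity plays for reversible systems in [8]. The counterexample uses redundant bundles in the manner of von Neumann [18]. A different reversible dynamics on a tree with a nonreversible invariant measure appears in [9]. For FA-1f, the route from a drift of the front to convergence follows [1, 13, 16], and the entropy balance is that of [5, 6]. The new step there is to obtain the drift at every density.

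Section 2 fixes the setting, and Section 3 states the results. Section 4 constructs the dual. Section 5 contains the proofs.

## 2. Setup and examples

We use the framework of [3]. Let $\Lambda$ be countable and $\Omega=\{0,1\}^\Lambda$. Each site has a neighbourhood $N(i)\subseteq\Lambda\setminus\{i\}$ of size at most $m$, where $1\le m<\infty$. The generator is
$$\mathcal Lf(\eta)=\sum_i\lambda_i(\eta)\,(E_{i,\rho_i(\eta)}-I)f(\eta).$$
Here $E_{i,\rho}$ resamples the spin at $i$ from $\operatorname{Bern}(\rho)$. The functions $\lambda_i\in[0,\bar\lambda]$ and $\rho_i\in[0,1]$ depend only on the spins in $N(i)$.

We write $P_t$ for the semigroup, $\mu_{\mathbf p}$ for the product measure with profile $\mathbf p$, and $\mathcal N^{\mathbf s}=\sum_i(E_{i,s_i}-I)$. The system *contains pure deaths at rate* $\varepsilon>0$ if $\lambda_i(1-\rho_i)\ge\varepsilon$ everywhere.

Let $B(A,n)$ be the set of sites reachable from $A$ in at most $n$ steps $i\to j\in N(i)$. The graph has *subexponential growth* if $\sup_i|B(i,n)|=e^{o(n)}$. For finite $R$, let $P_t^R$ be the semigroup on $\{0,1\}^R$ obtained by freezing the spins outside $R$ at $1$.

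Expand local functions as $g=\sum_S\widehat g(S)\chi_S$, where $\chi_S=\prod_{i\in S}\eta(i)$.

**Definition 2.1** ([3]). The system is *patch-positive* if, for all $i$ and all $S\ne\varnothing$,
$$\widehat{\lambda_i}(S)\le0,\qquad \widehat{\lambda_i(\rho_i-\rho_i(\mathbf 0))}(S)\ge0 .$$
Its *threshold* $p_i^\star$ is the maximum of $0$ and the ratios $\widehat{\lambda_i\rho_i}(S)/\widehat{\lambda_i}(S)$, taken over nonempty $S$ with $\widehat{\lambda_i}(S)<0$. For $K\ge0$, the class $\mathcal M_{-,K}$ consists of the laws $\mu$ such that
$$\mu\Big(\prod_{i\in A}(\eta(i)-p_i^\star)\Big)\ge-K\prod_{i\in A}(1-p_i^\star)\quad\text{for all finite }A.$$
We put $\mathcal M_\star=\mathcal M_{-,0}$ and $\mathcal M_-=\bigcup_K\mathcal M_{-,K}$.

**Example 2.2.** FA-1f has $\lambda_i=1-\chi_{N(i)}$ and $\rho_i=p$. The East model on $\mathbb Z^d$ is the case $N(i)=\{i+e_1,\dots,i+e_d\}$. The biased annihilating branching process (BABP) has $\lambda_i=\sum_{j\in N(i)}(1-\eta(j))$ and $\rho_i=p$. The noisy versions have generator $\mathcal L+\varepsilon\mathcal N^{\mathbf s}$.

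## 3. Main results

### 3.1. Ergodicity of patch-positive spin systems

**Theorem 3.1** (Uniform exponential ergodicity). *Consider a patch-positive system with pure deaths at rate $\varepsilon$, and put*
$$\kappa^\star=\inf_i\frac{\lambda_i(\mathbf 1)(1-\rho_i(\mathbf 1))}{1-p_i^\star}\ \ge\ \varepsilon .$$
*There is an invariant measure $\pi$ such that the following holds for every local $f$, with some $C_f<\infty$.*

*(i) On every graph, for all $K,t\ge0$,*
$$\sup_{\mu\in\mathcal M_{-,K}}|\mu P_t(f)-\pi(f)|\le(1+2K)\,C_f\,e^{-\kappa^\star t}.$$

*(ii) If the graph has subexponential growth, then $\pi$ is the only invariant measure and*
$$\sup_{\eta\in\Omega}|P_tf(\eta)-\pi(f)|\le C_f\,e^{-\kappa^\star t}.$$

The exponent cannot be improved in this generality, since pure deaths alone give $\mathbb E_\eta[\eta_t(i)]=e^{-\varepsilon t}\eta(i)$. If all $p_i^\star\le\frac12$, then $\mathcal M_{-,1}$ contains every law, so (i) gives uniform exponential ergodicity on every graph. For larger thresholds some growth hypothesis is necessary.

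**Theorem 3.2** (Failure under exponential growth). *On some graph of bounded degree there is a patch-positive system with pure deaths that has two invariant measures. It can be chosen reversible for a product measure, with all flip rates bounded away from zero.*

### 3.2. Beyond patch positivity

Let $\mathbf p$ be any profile with $\sup_ip_i<1$, and put $q_i=1-p_i$. Define $a_i(\varnothing)=0$ and
$$a_i(S)=-\widehat{\lambda_i}(S)\quad(S\ne\varnothing),\qquad b_i(S)=q_i^{-1}\,\widehat{\lambda_i(\rho_i-p_i)}(S),$$
$$\kappa_i=\lambda_i(\mathbf 0)-\sum_{S\subseteq N(i)}\big(|a_i(S)|+|b_i(S)|\big),\qquad\kappa=\inf_i\kappa_i. \tag{3.1}$$

**Theorem 3.3** (General criterion). *Suppose that the graph has subexponential growth and that $\kappa>0$ for some profile $\mathbf p$. Then there is a unique invariant measure $\pi$, and $\|P_tf-\pi(f)\|_\infty\le C_fe^{-\kappa t}$ for every local $f$.*

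If all $p_i\le\frac12$, this criterion is of the classical type [7]. The point of the theorem is that larger $p_i$ are allowed.

**Corollary 3.4** (FA-1f, East and BABP with noise). *Let $\mathcal L$ be one of these models, with any $p\in(0,1)$, on a graph of subexponential growth. Suppose that $\varepsilon>0$ and $2p-1<\inf_is_i\le\sup_is_i<1$. Then $\mathcal L+\varepsilon\mathcal N^{\mathbf s}$ is uniformly exponentially ergodic, with exponent*
$$\varepsilon\inf_i\Big(1-\frac{|s_i-p|}{1-p}\Big).$$

*Proof.* Take $p_i=p$. Then $a_i\ge0$ and $\lambda_i(\mathbf 0)-\sum_Sa_i(S)=\lambda_i(\mathbf 1)=\varepsilon$. The only possibly nonzero $b_i(S)$ is $b_i(\varnothing)=\varepsilon(s_i-p)/(1-p)$. Apply Theorem 3.3. ∎

For $p<\frac12$ this includes noise made only of pure deaths. By [3], the open part of the positive-rates problem for two-state one-sided nearest-neighbour systems consists of noisy East models with $0<s<p$. The corollary reduces it to $0<s\le2p-1$.

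### 3.3. FA-1f without noise

**Theorem 3.5** (Convergence at every density). *Consider FA-1f on $\mathbb Z$ with $N(i)=\{i-1,i+1\}$ and any $p\in(0,1)$. If $\nu(\{\mathbf 1\})=0$, then $\nu P_t\Rightarrow\mu_p$.*

## 4. The centered dual

Fix a profile $\mathbf p$ with $\kappa>0$, and put
$$h_i(\eta)=\frac{\eta(i)-p_i}{q_i},\qquad H_A=\prod_{i\in A}h_i,\qquad V(A)=\sum_{i\in A}\kappa_i .$$
The functions $H_A$ form a basis of the local functions. Fix $\Theta\ge1$ with $\|h_i\|_\infty\le e^\Theta$ for all $i$.

### 4.1. Dual process

To *resample* $S$ in a set $A$ means to replace $A$ by $(A\setminus S)\cup S'$, where $S'$ contains each $j\in S$ independently with probability $q_j$.

**Definition 4.1.** The dual $(A_t,\sigma_t)$ consists of a finite set and a sign, with $\sigma_0=1$. For each $i\in A_t$ and $S\subseteq N(i)$ it makes two kinds of jumps:

- at rate $|a_i(S)|$, it resamples $S$ and multiplies the sign by $\operatorname{sgn}a_i(S)$;
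- at rate $|b_i(S)|$, it deletes $i$, resamples $S$ and multiplies the sign by $\operatorname{sgn}b_i(S)$.

We write $\mathcal D$ for its generator. The superscript $R$ denotes the version in which sites outside $R$ are discarded at once.

The jump rate per site is $\lambda_i(\mathbf 0)-\kappa_i\le\bar\lambda$, and a jump adds at most $m$ sites. Hence there is no explosion. The empty set is absorbing.

**Proposition 4.2** (Duality). *For $A\subseteq R$ with $R$ finite,*
$$P_t^RH_A=\mathbb E_A^R\big[\sigma_te^{-\int_0^tV(A_s)ds}H_{A_t}\big]. \tag{4.1}$$
*If $\tau\le t$ is a stopping time and $\sup_{s\le\tau}|A_s|$ is bounded by a constant, then*
$$P_tH_A=\mathbb E_A\big[\sigma_\tau e^{-\int_0^\tau V(A_s)ds}P_{t-\tau}H_{A_\tau}\big]. \tag{4.2}$$

*Proof.* Since $(E_{i,\rho_i}-I)h_i=(\rho_i-p_i)/q_i-h_i$, we have
$$\mathcal LH_A=\sum_{i\in A}\Big(\sum_Sb_i(S)\chi_SH_{A\setminus\{i\}}+\sum_Sa_i(S)\chi_SH_A-\lambda_i(\mathbf 0)H_A\Big).$$
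Moreover, $\eta(j)h_j=\eta(j)=p_j+q_jh_j$. Thus $\chi_SH_D$ is the mean of $H_{D'}$, where $D'$ is obtained by resampling $S$ in $D$. By (3.1),
$$\mathcal L(\sigma H_A)=(\mathcal D-V)(\sigma H_A). \tag{4.3}$$
Freezing a spin at $1$ sets the corresponding $h_j$ equal to $1$. So the same identity holds for $\mathcal L^R$ and $\mathcal D^R$, and the finite-state Feynman–Kac formula gives (4.1).

By (4.3), the process $\sigma_se^{-\int_0^sV}P_{t-s}H_{A_s}(\eta)$ is a local martingale. It is bounded up to time $\tau$, which gives (4.2). ∎

### 4.2. Patch positivity

**Lemma 4.3.** *Under the hypotheses of Theorem 3.1, take $\mathbf p=\mathbf p^\star$. Then $\sup_ip_i<1$, all $a_i(S)$ and $b_i(S)$ are nonnegative, and $\kappa=\kappa^\star$. Moreover, $\mathcal L'=\mathcal L-\kappa\mathcal N^{\mathbf p}$ generates a spin system.*

*Proof.* Divide the second inequality of Definition 2.1 by $\widehat{\lambda_i}(S)$ when the latter is negative. This gives $p_i\le\rho_i(\mathbf 0)\le1-\varepsilon/\bar\lambda$, and hence $b_i(\varnothing)\ge0$.

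Let $S\neq\varnothing$. The first inequality of Definition 2.1 says that $a_i(S)\ge0$. If $\widehat{\lambda_i}(S)<0$, then $b_i(S)\ge0$ by the definition of the threshold. If $\widehat{\lambda_i}(S)=0$, then $b_i(S)\ge0$ by the second inequality.

Now
$$\lambda_i(1-\rho_i)=q_i\Big(\lambda_i(\mathbf 0)-\sum_S(a_i(S)+b_i(S))\chi_S\Big)\ge q_i\kappa_i,$$
with equality at $\mathbf 1$. Hence $\kappa=\kappa^\star$. Also $\lambda_i\rho_i\ge p_i\lambda_i\ge p_i\kappa_i$. These two bounds show that the flip rates of $\mathcal L'$ are nonnegative. ∎

## 5. Proofs

### 5.1. Proof of the common limit, Theorem 3.1(i)

Take $\mathbf p=\mathbf p^\star$, so that $\sigma_t\equiv1$. Let $\mu\in\mathcal M_\star$, which means that $\mu(H_A)\ge0$ for all $A$. By (4.1) and Lemma A.1, the semigroup preserves $\mathcal M_\star$. This class is compact and convex, so it contains an invariant measure $\pi$.

Since $\mathcal N^{\mathbf p}H_A=-|A|H_A$, the system $\mathcal L'$ has the same dual, with $V(A)-\kappa|A|$ in place of $V(A)$. Write $P_t'^R$ for its finite-volume semigroup. We have $\mu_{\mathbf p}(H_D)=0$ for $D\ne\varnothing$, and $\int_0^t|A_s|\,ds\ge t$ on $\{A_t\ne\varnothing\}$. Therefore
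$$0\le(\mu-\mu_{\mathbf p})P_t^R(H_A)=\mathbb E_A^R\big[e^{-\int_0^tV}\mu(H_{A_t});A_t\ne\varnothing\big]\le e^{-\kappa t}\mu P_t'^R(H_A)\le e^{-\kappa t}\|H_A\|_\infty .$$
Let $R\uparrow\Lambda$, and apply the result to both $\mu$ and $\pi$. This gives
$$|\mu P_t(H_A)-\pi(H_A)|\le e^{-\kappa t}\|H_A\|_\infty.$$
Finally, every $\mu\in\mathcal M_{-,K}$ equals $(1+K)\bar\mu-K\mu_{\mathbf 1}$, where $\bar\mu=(\mu+K\mu_{\mathbf 1})/(1+K)$ and $\mu_{\mathbf 1}$ belong to $\mathcal M_\star$. ∎

### 5.2. Proof of uniform ergodicity, Theorems 3.3 and 3.1(ii)

By Lemma 4.3 it suffices to prove Theorem 3.3. The following estimate is the key step.

**Lemma 5.1** (Maximum principle). *Let $c=\kappa/(2\Theta)$. For every finite nonempty $R$ and every $A\subseteq R$,*
$$\|P_t^RH_A\|_\infty\le g(t):=\exp\big(2\Theta|R|e^{-ct}\big).$$

*Proof.* Fix $\eta$ and put $u_t(A)=P_t^RH_A(\eta)$. Since $P_t^R$ is a Markov operator,
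$$|u_t(A)|\le e^{\Theta|A|}\quad\text{for all }t. \tag{5.1}$$
In particular, $|u_0(A)|<g(0)$ for all $A\subseteq R$.

Suppose that $t$ is the first time at which $|u_t(A)|=g(t)$ for some $A$. Then (5.1) forces $|A|\ge2|R|e^{-ct}$. The function $\sigma u_t(A)$ solves the equation $\partial_t=\mathcal D^R-V$. At time $t$ it attains its maximum at $(A,\operatorname{sgn}u_t(A))$, where the term $\mathcal D^R$ is therefore nonpositive. Hence
$$\partial_t|u_t(A)|\le-\kappa|A|g(t)\le-2\kappa|R|e^{-ct}g(t)<-\kappa|R|e^{-ct}g(t)=g'(t).$$
This is impossible at a first contact from below. ∎

We use the growth hypothesis only in the next lemma.

**Lemma 5.2** (Burn-in). *For every $\beta>0$,*
$$C_\beta:=\sup\{\|P_tH_A\|_\infty:\ A\text{ finite},\ t\ge\beta|A|\}<\infty .$$

*Proof.* Let $A\neq\varnothing$ and $t\ge\beta|A|$. Put $v=em\bar\lambda+(\Theta+1)/\beta$ and $R=B(A,\lceil vt\rceil)$. By Lemma A.1,
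$$\|P_tH_A-P_t^RH_A\|_\infty\le2|A|e^{\Theta|A|}e^{-(\Theta+1)t/\beta}\le2|A|e^{-|A|}\le1 .$$
Also $|R|\le(t/\beta)\sup_i|B(i,\lceil vt\rceil)|$. Thus $|R|e^{-ct}$ is bounded uniformly in $A$ and $t$, and Lemma 5.1 applies. ∎

To obtain the exact exponent, choose $\delta>0$ with $\bar\lambda(e^{\delta m}-1)\le\kappa/2$, and put
$$W(A)=e^{\delta\max\{|A|,\,m+1\}}\,\mathbf 1(A\ne\varnothing).$$

**Lemma 5.3.** *The process $e^{\kappa t-\int_0^tV(A_s)ds}W(A_t)$ is a supermartingale.*

*Proof.* The process is nonnegative, so it suffices to check that $(\mathcal D-V)W\le-\kappa W$. This is trivial at $\varnothing$. If $|A|=1$, no jump increases $W$, and $V(A)\ge\kappa$. If $|A|\ge2$, then $\mathcal DW\le\bar\lambda|A|(e^{\delta m}-1)W\le\frac\kappa2|A|W$, while $V(A)\ge\kappa|A|$. ∎

*Proof of Theorem 3.3.* Write $\operatorname{osc}f=\sup f-\inf f$. Put $\beta=\delta/\kappa$, let $t>\beta(|A|+m)$, and define
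$$\tau=\inf\{s\ge0:\ t-s\le\beta(|A_s|+m)\}.$$
Then $\tau\le t$. Since a jump adds at most $m$ sites, $|A_s|\le t/\beta$ for $s\le\tau$, and
$$\beta|A_\tau|\le t-\tau\le\beta(|A_\tau|+m).$$
We use the left inequality with Lemma 5.2, and then the right inequality:
$$\operatorname{osc}(P_{t-\tau}H_{A_\tau})\le2C_\beta\mathbf 1(A_\tau\ne\varnothing)\le2C_\beta e^{\delta m}e^{-\kappa(t-\tau)}W(A_\tau).$$
By (4.2) and Lemma 5.3,
$$\operatorname{osc}(P_tH_A)\le2C_\beta e^{\delta m}W(A)\,e^{-\kappa t}.$$
Enlarging the constant covers smaller $t$. By linearity, $\operatorname{osc}(P_tf)\le C_fe^{-\kappa t}$ for every local $f$.

An invariant measure $\pi$ exists by compactness. Every invariant measure satisfies $\|P_tf-\pi(f)\|_\infty\le\operatorname{osc}(P_tf)$, which gives both the bound and uniqueness. ∎

### 5.3. Proof of the counterexample, Theorem 3.2

A site whose update rate drops while it is vacant stays vacant much more often than its refresh law prescribes. Patch positivity forbids such a rate. We show that descendants in a tree can imitate it, provided that they have an excess of vacancies themselves.

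**The system.** The parameters are $0<r\le q<\frac12$, $\gamma,\varepsilon\in(0,1)$ and $M\in\mathbb N$. Take a rooted tree in which the children of each vertex form four *banks*. Each bank consists of $M$ *groups* of $\lceil q/r\rceil$ children.

A vertex $v$ carries three sites, whose vacancy indicators are $x_v,y_v,z_v$. At the root we omit the third site and put $z_v\equiv0$. Let $Y_v^k$ be the fraction of groups in bank $k$ of $v$ that contain a child $u$ with $z_u=1$. The *inputs* of the banks are
$$J_v^1=x_v,\qquad J_v^2=y_v,\qquad J_v^3=Y_v^1+Y_v^2,\qquad J_v^4=x_v+y_v .$$
The dynamics is as follows.

| Site | Update rate | Probability that an update gives a vacancy |
|---|---|---|
| $x_v$ | $\varepsilon+\gamma y_v+z_v$ | $q$ |
| $y_v$ | $\varepsilon+\gamma(Y_v^3+Y_v^4)$ | $q$ |
| $z_u$, for $u$ in bank $k$ of $v$ | $q+x_u+J_v^k$ | $r$ |

Each update rate is a positive constant plus a nonnegative combination of functions $1-\chi_S$, and each refresh parameter is constant. The system is therefore patch-positive, its flip rates are bounded away from zero, and its graph has bounded degree. It is reversible for a product measure under which $x_{\rm root}=1$ has probability $q<\frac12$.

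Truncate the tree at a finite depth, and at the leaves replace $Y_v^3+Y_v^4$ by $\mathbf 1(x_v=y_v)$. We construct the stationary version of this finite chain from independent Poisson marks on $\mathbb R$.

- The site $x_v$ has clocks of rates $\varepsilon$, $\gamma$ and $1$. Their marks act always, when $y_v=1$, and when $z_v=1$, respectively.
- The site $y_v$ has a clock of rate $\varepsilon$, whose marks always act. It also has a clock of rate $2\gamma$, whose marks carry uniform *levels* in $[0,2]$ and act when the level is at most $Y_v^3+Y_v^4$.
- The site $z_u$ has a clock of rate $4$. Its marks carry uniform levels in $[0,4]$ and act when the level is at most the update rate.

According to an independent coin, each mark is a *creation* or a *removal*. When it acts, it sets the indicator to $1$ or $0$, respectively.

**Lemma 5.4.** *The parameters and a time $T\ge1/q$ can be chosen, independently of the depth, with the following property. For each $v$ and $t$ there is an event $G_v(t)$ of probability at least $\frac12$ on which*
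$$z_v=0\text{ on }[t-T,t)\quad\Longrightarrow\quad x_v(t-)=1 .$$
*This event is determined by the marks at $x_v,y_v$ before time $t$ and the marks at strict descendants of $v$.*

*Proof.* We use induction from the leaves. The constants $K_*$ and $k_*$ below are absolute. We choose $q$ first, then $\gamma$, which fixes $T=k_*/(\gamma q)$, and then $\varepsilon$, $r$ and $M$ in this order. Each choice depends only on the earlier ones.

*Step 1: a bank negates its input.* Suppose that the lemma holds for the children of $v$. Fix a bank, with input $J$ and output $Y$, and let $K\ge1$. We claim that there is $K'\ge K$, depending only on $K$, such that for all $s\in[t-T,t]$,
$$\begin{aligned}J\le Kq\ \text{ on }[s-1/q-1,s)&\ \Longrightarrow\ Y(s)\ge1/K',\\ J\ge1/K\ \text{ on }[s-1/q-1,s)&\ \Longrightarrow\ Y(s)\le K'q.\end{aligned} \tag{5.2}$$
More precisely, (5.2) holds on an event of probability at least $0.99$ that is determined by the marks at strict descendants of $v$.

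Fix an integer $j$, times $s\in[j,j+1]$, and a child $u$ in the bank. Let $\bar z_u$ be set to $1$ by every creation at $z_u$, and to $0$ by every removal of level at most $q$. Then $z_u\le\bar z_u$, and $\mathbb P(\bar z_u(0)=1)\le8r/q$.

Under the second hypothesis in (5.2), removals at $z_u$ of level at most $1/K$ act during $[j-1/q,s)$. They occur at rate at least $1/(2K)$. Thus $z_u(s)=1$ requires one of the following:

- a creation in $[j,j+1]$;
- a creation in $[j-1/q,j]$ followed by no such removal up to time $j$;
- $\bar z_u(j-1/q)=1$, followed by no such removal up to time $j$.

These events have total probability at most
$$4r+8Kr+(8r/q)e^{-1/(2Kq)}\le28Kr.$$
The probability that one of them occurs in a given group is therefore at most $56Kq$.

For the first implication, call a creation at $z_u$ *useful* if it has level at most $1$, occurs at a time $s_0\in[j-1/q,j-1]$, and satisfies the following conditions.

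(a) The event $G_u(s_0)$ holds, and $\bar z_u=0$ on $[s_0-T,s_0)$.

(b) In $(s_0,s_0+1]$ there is no removal at $z_u$, and the rate-one clock of $x_u$ has a removal.

(c) In $(s_0,j+1]$ there is no creation at $x_u$, and no removal at $z_u$ of level at most $(K+1)q$.

By (a), we have $x_u(s_0-)=1$, so a useful creation acts. By (b) and (c), $x_u=0$ on $[s_0+1,j+1]$. Under the first hypothesis in (5.2), the update rate of $z_u$ is then at most $(K+1)q$ on $[s_0+1,s)$. Hence $z_u(s)=1$.

For fixed $s_0$, condition (a) has probability at least $\frac12(1-8r/q-4rT)$, which exceeds $\frac13$ for small $r$. Conditions (b) and (c) are independent of (a). They hold with probability at least some $c(K)>0$, because the marks forbidden in (c) have total rate at most $(K+4)q$ and the interval has length at most $2/q$.

Creations of level at most $1$ have rate $r$. By the Mecke formula, the expected number of useful creations is at least $c(K)r/(6q)$. There is at most one of them, by (a) and $T\ge1/q$. Distinct children use independent marks, so a group contains a useful creation with probability at least $1-e^{-c(K)/6}$.

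The $M$ groups are independent, and at most $T+2$ values of $j$ are needed. For large $M$, Chebyshev's inequality and a union bound prove the claim.

*Step 2: the banks compare $x_v$ and $y_v$.* Apply Step 1 with $K=1$ to banks 1, 2 and 4, and call the resulting constant $K_1$. Apply it with $K=2K_1$ to bank 3, and call the resulting constant $K_2$. Put $K_*=2K_2$ and $D=2/q+2$.

On the intersection of the four events, suppose that $(x_v,y_v)$ is constant on an interval $[s-D,s)\subseteq[t-T,t)$. Then
$$Y_v^3(s)+Y_v^4(s)\ \begin{cases}\ge1/K_*&\text{if }x_v=y_v,\\ \le K_*q&\text{if }x_v\ne y_v.\end{cases} \tag{5.3}$$
Indeed, in state $(0,0)$ bank 4 has input zero. In state $(1,1)$ banks 1 and 2 have small outputs, so bank 3 has a large output. In the other two states $J_v^4=1$ and $J_v^3\ge1/K_1$, so banks 3 and 4 both have small outputs. At a leaf, (5.3) holds by definition.

*Step 3: creating and keeping a vacancy.* Call the marks of the rate-$\gamma$ clock at $x_v$ and of the rate-$2\gamma$ clock at $y_v$ *slow*. Call a slow mark at $y_v$ *low* if its level is at most $K_*q$.

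Let $G_v(t)$ be the intersection of the events of Step 2, if $v$ is not a leaf, with the following three events in $[t-T,t)$.

1. Neither rate-$\varepsilon$ clock rings. The slow marks are more than $D$ apart from each other and from $t-T$.
2. There is no low creation.
3. The slow marks contain the following pattern. First comes a creation at $y_v$ of level at most $1/K_*$. Then comes a creation at $x_v$, with no low mark in between. The next slow mark is a removal at $y_v$ of level at most $1/K_*$.

Suppose that $G_v(t)$ holds and $z_v=0$ on $[t-T,t)$. By event 1, the pair $(x_v,y_v)$ changes only at slow marks, and (5.3) applies at each of them.

After the first mark of the pattern, the pair is not $(0,0)$, and it can return there only through a low mark. Hence $x_v=1$ after the second mark. After the third mark the pair is $(1,0)$. Only a low creation can change this state, so $x_v(t-)=1$.

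It remains to estimate the probabilities. The first two marks of the pattern, and the low marks, have rates $\gamma q/K_*$, $\gamma q$ and $\gamma qK_*$. A slow mark is of the third type with probability $(1-q)/(3K_*)$. So an interval of length $1/(\gamma q)$ contains the pattern with probability bounded below by an absolute constant. For large $k_*$, event 3 therefore fails with probability at most $0.1$.

Event 2 fails with probability at most $\gamma K_*q^2T=k_*K_*q$. Event 1 fails with probability at most $2\varepsilon T+3\gamma D(1+3k_*/q)$. Choosing $q$, $\gamma$ and $\varepsilon$ small in this order makes both bounds at most $0.1$. Thus $\mathbb P(G_v(t))\ge0.66$. ∎

*Proof of Theorem 3.2.* By Lemma 5.4, the stationary law of every truncation gives $x_{\rm root}=1$ probability at least $\frac12$. Let $\nu$ be a weak limit point of these laws as the depth grows. Then $\nu(\mathcal Lf)=0$ for every local $f$, so $\nu$ is invariant. It differs from the reversible product measure. ∎

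### 5.4. Proof of convergence for FA-1f, Theorem 3.5

We use two known results.

**(R1)** For a finite-range spin system on $\mathbb Z$ with bounded rates, every weak limit of $\nu P_{t_k}$ along $t_k\to\infty$ is invariant [14, 15].

**(R2)** Every invariant measure of FA-1f on $\mathbb Z$ is a convex combination of $\mu_p$ and $\mu_{\mathbf 1}$ [12, Section 2].

It remains to show that vacancies stay near the origin. Write $q=1-p$, $\xi=1-\eta$ and $c_x=\max\{\xi(x-1),\xi(x+1)\}$. Let $X$ be the position of the leftmost vacancy, when there is one.

**Proposition 5.5** (Drift of the front). *There is $T<\infty$ such that $\mathbb E[X_T-X_0]\le-1$ for every initial configuration with a leftmost vacancy.*

The idea is that a front inside a window dissipates free energy at a positive rate, while little free energy crosses the boundary of a well-chosen window. The free energy must then become very negative, which forces vacancies to spread.

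For a finite set $I$ and $\sigma\in\{0,1\}^I$, let $w(\sigma)=(q/p)^{|\sigma|}$, where $|\sigma|$ counts vacancies. For a law $\mu$ of $\xi$, let $\mu(\sigma)$ denote its marginal, and put
$$F_I(\mu)=\sum_\sigma\mu(\sigma)\log\frac{\mu(\sigma)}{w(\sigma)}.$$
Write $\Lambda_n=[-n,n]\cap\mathbb Z$ and $F_n=F_{\Lambda_n}$, so that $|F_n|=O(n)$. For $x\in\Lambda_n$, let $\sigma^x$ be $\sigma$ flipped at $x$, and define
$$e_{n,x}=\sum_{\substack{\sigma\in\{0,1\}^{\Lambda_n}\\ \sigma(x)=0}}\Big(\sqrt{q\,\mu(\sigma,\,c_x=1)}-\sqrt{p\,\mu(\sigma^x,\,c_x=1)}\Big)^2,\qquad \mathcal E_n=\sum_{|x|<n}e_{n,x}.$$
We have $e_{n,x}\le1$. The Cauchy–Schwarz inequality gives
$$\Big(\sqrt{\textstyle\sum_k a_k}-\sqrt{\textstyle\sum_k b_k}\Big)^2\le\sum_k\big(\sqrt{a_k}-\sqrt{b_k}\big)^2, \tag{5.4}$$
so $e_{n,x}$ is nondecreasing in $n$.

**Lemma 5.6** (Entropy balance). *Along an evolution started with a vacancy, for $t>0$,*
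$$\frac{d}{dt}F_n\le-\mathcal E_n+2\sqrt{e_{n,n}}+2\sqrt{e_{n,-n}}.$$

*Proof.* Every finite pattern has positive probability at positive times, so we may differentiate. For $\sigma(x)=0$, put
$$j_+=q\mu(\sigma,c_x=1),\quad j_-=p\mu(\sigma^x,c_x=1),\quad J_+=q\mu(\sigma),\quad J_-=p\mu(\sigma^x).$$
The derivative is the sum over $x$ and $\sigma$ of $(j_+-j_-)\log(J_-/J_+)$.

If $|x|<n$, then either $j_\pm=J_\pm$ or $j_\pm=0$. In both cases the term is at most $-(\sqrt{j_+}-\sqrt{j_-})^2$.

If $|x|=n$, we use $j_\pm\le J_\pm$ and $\log y\le\sqrt y$. When $j_+>j_-$ and $J_->J_+$, the term is at most
$$2(\sqrt{j_+}-\sqrt{j_-})\sqrt{J_+}\log(J_-/J_+)\le2|\sqrt{j_+}-\sqrt{j_-}|\sqrt{J_++J_-}.$$
The other case in which the term is positive is symmetric. Since $\sum_\sigma(J_++J_-)\le1$, Cauchy–Schwarz bounds the sum over $\sigma$ by $2\sqrt{e_{n,x}}$. ∎

**Lemma 5.7** (Static estimates). *There are $C,c>0$, depending only on $p$, such that the following holds for all $n\ge2$ and every law $\mu$ under which $X$ exists.*

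*(a) $F_n\le C(1+\mathcal E_n)$.*

*(b) If $\mu(|X|\le n-2)\ge1-c$, then $\mathcal E_n\ge c$.*

*(c) $F_n\ge-\log(1/p)\,\mu\big((n+1-X)_+\big)-\log(2n+2)$.*

*Proof.* (a) Fix $\ell$ with $p^{-\ell}>2$, and let $I$ be an interval of $\ell$ sites. For a law $\rho$ on $\{0,1\}^I$, put
$$D_I(\rho)=\sum\big(\sqrt{q\rho(\sigma)}-\sqrt{p\rho(\sigma^x)}\big)^2.$$
The sum is over the pairs $(\sigma,x)$ such that $\sigma(x)=0$ and $x$ has a vacant neighbour in $I$. These flips connect all nonzero configurations.

Among laws on nonzero configurations, $D_I$ therefore vanishes only at $w/(p^{-\ell}-1)$. At this law, $F_I=-\log(p^{-\ell}-1)<0$. By compactness, $F_I\le CD_I$ for all laws on nonzero configurations.

A general law has the form $\rho=(1-\alpha)\delta_0+\alpha\rho'$, with $\rho'$ supported on nonzero configurations. Since $F_I$ is convex and $F_I(\delta_0)=0$,
$$F_I(\rho)\le\alpha F_I(\rho')\le C\alpha D_I(\rho')=CD_I(\rho).$$

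Now partition $\Lambda_n$ into intervals of length $\ell$ inside $\Lambda_{n-1}$ and at most $\ell+1$ remaining sites. By the chain rule, $F_n$ is the sum of the expected values of $F_I$ at the conditional laws given the preceding intervals, plus a bounded contribution from the remaining sites. By (5.4), the expected value of $D_I$ at such a conditional law is at most $\sum_{x\in I}e_{n,x}$. This proves (a).

(b) Let $Y$ be the leftmost vacancy in $\Lambda_n$, with $Y=n+1$ if there is none. Put
$$a=\mu(-n+2\le Y\le n-1),\qquad b_k=\mu\big(-n+1\le Y\le n-2,\ \xi(Y+1)=k\big).$$
Creating a vacancy at $Y-1$ maps the event defining $a$ bijectively onto the event defining $b_1$. Creating a vacancy at $Y+1$ does the same for the event defining $b_0$. These are two disjoint families of legal flips at sites $|x|<n$. By (5.4),
$$\mathcal E_n\ge(\sqrt{qa}-\sqrt{pb_1})^2+(\sqrt{qb_0}-\sqrt{pb_1})^2 .$$
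For $a=1$, the right-hand side has no zero on the compact set $\{b_0,b_1\ge0,\ b_0+b_1\le1\}$. It is therefore bounded below for $a$ near $1$. Finally, $a\ge\mu(|X|\le n-2)$.

(c) The weight $\tilde w=w\,p^{n+1-Y}$ gives mass at most $1$ to each of the $2n+2$ values of $Y$. By Jensen's inequality, $\sum\mu\log(\mu/\tilde w)\ge-\log(2n+2)$. Now use $n+1-Y\le(n+1-X)_+$. ∎

*Proof of Proposition 5.5.* The configuration seen from the front, $\zeta_t=(\xi_t(X_t+x))_{x\ge1}$, is a Feller process on a compact space, by finite propagation. The front jumps by $-1$ at rate $q$ and by $+1$ at rate $p\zeta_t(1)$. Its drift is thus the continuous function $g(\zeta)=p\zeta(1)-q$.

Suppose that the proposition fails. For each $T$, choose an initial state with $\mathbb E\int_0^Tg(\zeta_t)\,dt>-1$. As $T\to\infty$, a limit point of the time-averaged laws is an invariant law for $\zeta$ under which $g$ has nonnegative mean. Hence some extremal invariant law has mean $v\ge0$.

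Start from this law, with $X_0=0$. The martingale $X_t-\int_0^tg(\zeta_s)\,ds$ has variance at most $t$, so the ergodic theorem gives $X_t/t\to v$ in $L^1$. Fix $K>0$ and let $L\to\infty$ through the integers. Then
$$\sup_{t\le KL}\mathbb E|X_t-vt|=o(L). \tag{5.5}$$

Lemma 5.6 and the bound $|F_{2L}|=O(L)$ give $\int_0^{KL}\mathcal E_{2L}\,dt=O(L)$. By monotonicity in $n$,
$$\sum_{n=L}^{2L-1}(e_{n,n}+e_{n,-n})\le\mathcal E_{2L}.$$
So there is $n\in[L,2L)$ with $\int_0^{KL}(e_{n,n}+e_{n,-n})\,dt=O(1)$. For this $n$, the boundary terms in Lemma 5.6 have integral $O(\sqrt L)$.

There is also a time $t_0\le\sqrt L$ with $\mathcal E_n(t_0)\le\mathcal E_{2L}(t_0)=O(\sqrt L)$. Lemma 5.7(a) gives $F_n(t_0)\le O(\sqrt L)$. Integrate Lemma 5.6 from $t_0$ to $KL$, and apply Lemma 5.7(c) at time $KL$. Together with (5.5), this yields
$$\int_{\sqrt L}^{KL}\mathcal E_n\,dt\le\log(1/p)\,(2-Kv)_+\,L+o(L). \tag{5.6}$$

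If $v>0$, take $K=3/v$, so that the right-hand side is $o(L)$. By (5.5) and Lemma 5.7(b), $\mathcal E_n\ge c$ for all $t\le L/(2v)$ once $L$ is large. This contradicts (5.6).

If $v=0$, the same argument gives $\mathcal E_n\ge c$ for all $t\le KL$. This contradicts (5.6) when $K>2\log(1/p)/c$. ∎

*Proof of Theorem 3.5.* By dominated convergence, we may start from a fixed configuration with a vacancy. Let $Z_t$ be the distance from the origin to the nearest vacancy. Every flip needs a vacant neighbour, so $Z$ has jumps $\pm1$, at total rate at most $3$.

Take $T$ from Proposition 5.5. Consider any configuration with $Z_0=z$ large. By symmetry, assume that the site $z$ is vacant. Form $\xi'$ by deleting the vacancies on the negative half-line. Run both processes with the same clocks and coins, and let $X'$ be the front of $\xi'$.

The two processes initially agree on $(-z,\infty)$. With probability $1-o(1)$ as $z\to\infty$, uniformly in the configuration, they agree on $[0,\infty)$ at time $T$ and $X_T'\ge0$. On this event $Z_T\le X_T'$. Both $|Z_T-z|$ and $|X'_T-z|$ are dominated by Poisson variables of mean $3T$. Hence, for $z\ge z_0$,
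$$\mathbb E[Z_T-z]\le\mathbb E[X_T'-z]+o(1)\le-\tfrac12 .$$
For small $\theta>0$, Taylor expansion gives $\mathbb E[e^{\theta(Z_T-z)}]\le1-\theta/4$ for $z\ge z_0$. By the Markov property,
$$\mathbb E[e^{\theta Z_{(k+1)T}}]\le(1-\theta/4)\,\mathbb E[e^{\theta Z_{kT}}]+C .$$
Thus $\sup_t\mathbb E[e^{\theta Z_t}]<\infty$, and no weak limit point of the law of the process charges the configuration without vacancies. By (R1) and (R2), every limit point as $t\to\infty$ equals $\mu_p$. ∎

## Appendix A. Finite-volume approximation

The following standard estimate appears in [3] with zero boundary conditions.

**Lemma A.1.** *If $f$ depends only on the spins in $A$ and $R\supseteq B(A,n)$, then*
$$\|P_tf-P_t^Rf\|_\infty\le2|A|\,\|f\|_\infty\,e^{em\bar\lambda t-n}.$$

*Proof.* Drive both processes by the same clocks of rate $\bar\lambda$ and the same auxiliary randomness. A disagreement in $A$ at time $t$ can be traced back to a site outside $R$. This requires a path of $n$ sites, starting in $A$, whose clocks ring in reverse chronological order during $[0,t]$. The probability of such a path is at most $|A|(m\bar\lambda t)^n/n!\le|A|e^{em\bar\lambda t-n}$. ∎
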